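\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\rank}{rank}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{conj}{Conjecture}
\newtheorem*{co}{The main conjecture}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\title{On the non-vanishing of Kuz'min's $\ell$-adic regulator\\
(A proof without Iwasawa modules)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Kuz'min attached a regulator $\mathfrak R_\ell(K)\in\Z_\ell$ to every number
field $K$ in which the prime $\ell$ splits completely. He proved that it is
non-zero under the $\ell$-adic Schanuel conjecture, and unconditionally for
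certain Abelian extensions of imaginary quadratic fields. We give short proofs
of both theorems in their full generality. The first proof embeds a field of
$\ell$-adic logarithms in $\R$, where a Gram determinant is positive. The second
rests on one identity in a group algebra.
\end{abstract}

\section{Introduction}

Let $\ell$ be a prime, possibly $2$, and let $K$ be a number field of degree $n$
in which $\ell$ splits completely. The set
$S=\{\mathfrak l_1,\dots,\mathfrak l_n\}$ of primes over $\ell$ then corresponds
to the set of embeddings $\sigma_1,\dots,\sigma_n\colon K\to\Q_\ell$. Write
$U(K)$, $U_S(K)$ and $\mu(K)$ for the groups of units, $S$-units and roots of
unity of $K$, and put
\[
 M=\bigl(U_S(K)/\mu(K)\bigr)\otimes_\Z\Z_\ell .
\]
This is a free $\Z_\ell$-module of rank $n+r_1+r_2-1$, where $(r_1,r_2)$ is the
signature of $K$. Let $\nu$ be the valuation of $\Q_\ell$ with $\nu(\ell)=1$.
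Taking divisors of $S$-units gives a linear map
\[
 \di\colon M\to\Z_\ell^n,\qquad
 \di(u)=\bigl(\nu(\sigma_1u),\dots,\nu(\sigma_nu)\bigr)
 \quad\text{for }u\in U_S(K).
\]
We equip $\Q_\ell^n$ with the scalar product $\langle x,y\rangle=\sum_ix_iy_i$.

Let $K_m$ be the layer of degree $\ell^m$ of the cyclotomic $\Z_\ell$-extension
of $K$, and $U_S(K_m)=\mathcal O_{K_m}[1/\ell]^\times$. Let $M_m$ be the
submodule of $M$ generated by the image of $N_{K_m/K}U_S(K_m)$. The modules
$M_m$ decrease, and their intersection
\[
 U_{S,1}(K)=\bigcap_{m\geqslant0}M_m
\]
is the group of global universal norms. For a basis $u_1,\dots,u_t$ of
$U_{S,1}(K)$, Kuz'min \cite{K} defines
\[
 \mathfrak R_\ell(K)=
 \det\bigl(\langle\di(u_i),\di(u_j)\rangle\bigr)_{1\leqslant i,j\leqslant t}.
\]
A change of basis multiplies this number by the square of a unit. He proposes
the following statement.

\begin{co}
The regulator $\mathfrak R_\ell(K)$ is non-zero whenever $\ell$ splits
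completely in $K$.
\end{co}

The main theorem of \cite{K} deduces this from the algebraic independence of
$\ell$-adic logarithms (Conjecture~1 below). A second theorem proves it
unconditionally for a class of generalized dihedral fields. They are Theorems~2
and~3 both in the arXiv version of \cite{K}, whose numbering we use, and in the
present paper.

In \cite{K} both proofs depend on a determination of the Galois module
$U_{S,1}(K)\otimes\Q_\ell$, which uses global class field theory, Iwasawa
modules and the weak Leopoldt theorem. For Theorem~2 one then enlarges $K$ to a
Galois field, constructs a universal norm from an Artin unit, proves that certain
coefficients of its divisor are algebraically independent, and expands a
determinant in these coefficients. None of these steps is needed here. The paper
is arranged as follows.

In Section~2 we compare $U_{S,1}(K)$ with the kernel $U_{S,2}(K)$ of the
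logarithmic map on $M$. Theorem~1 says that the index is finite if this map has
rank $n-1$. The statement is known. It goes back to
\cite[Proposition~7.5]{K72}, and Jaulent \cite[\S\S2,~6]{J15} treats it by means
of Chevalley's ambiguous classes and the Kuz'min--Tate module. Our proof uses
the same classical cohomology as Chevalley's formula, but it only compares two
indices at a finite level.

In Section~3 we prove Theorem~2. The key observation is that $U_{S,2}(K)$ is
defined by linear equations over a field generated by logarithms. Under
Conjecture~1 this field is purely transcendental over $\Q$, so it embeds in $\R$,
where the scalar product is positive definite. We also need the conjectures of
Leopoldt and Gross--Kuz'min, and we deduce them from Conjecture~1 by replacing
$\ell$-adic logarithms with real logarithms and with valuations. These two
implications and this way of proving them are known; see \cite{J87},
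\cite[\S4]{D} and \cite{T}. Kuz'min had earlier deduced from Conjecture~1 the
non-vanishing of an $\ell$-adic Gram determinant of units
\cite[Appendix]{K81}, and in \cite{K2} he uses the Archimedean and $\ell$-adic
Schanuel conjectures together to normalize $\mathfrak R_\ell(K)$. We know these
two papers only from their abstracts and from \cite{K}, and we claim no priority
for the general idea of passing to the real numbers.

In Section~4 we prove Theorem~3. Under its hypotheses the scalar product is
non-degenerate on \emph{every} Galois submodule of $\Q_\ell^n$, so the structure
of $U_{S,1}(K)$ plays no role. The computation is a variant of the symmetry
argument of \cite[Propositions~4.1 and~4.2]{K}.

A proof of Conjecture~1 has recently been announced by OpenAI; see the account
in \cite[\S3]{Sh}. It would make Theorem~2 unconditional. We have not examined
that proof, and we keep Conjecture~1 as a hypothesis, as in \cite{K}.

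\section{Preliminary results}

Let $\log$ be Iwasawa's $\ell$-adic logarithm, so that $\log\ell=0$ and
$\log\Q_\ell^\times\subset\Z_\ell$. The real logarithm is written $\ln$. The
hypothesis of the main theorem is this special case of the $\ell$-adic Schanuel
conjecture.

\begin{conj}
If $x_1,\dots,x_s\in\bar\Q_\ell^\times$ are algebraic numbers such that
$\ell,x_1,\dots,x_s$ are multiplicatively independent, then
$\log x_1,\dots,\log x_s$ are algebraically independent over $\Q$.
\end{conj}

Define a linear map
\[
 \Log\colon M\to\Z_\ell^n,\qquad
 \Log(u)=(\log\sigma_1u,\dots,\log\sigma_nu)\quad\text{for }u\in U_S(K),
\]
and put $U_{S,2}(K)=\ker\Log$. The norm to $\Q$ of an $S$-unit lies in
$\pm\ell^\Z$, so the coordinates of $\Log(u)$ have sum zero. Hence
$\rank\Log(M)\leqslant n-1$. The Gross--Kuz'min conjecture for $(K,\ell)$
predicts equality. The Leopoldt conjecture says that $\Log$ is injective on
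$(U(K)/\mu(K))\otimes\Z_\ell$. Since $\Z_\ell$ is flat over $\Z$, this module is
$\ker\di$. Thus the Leopoldt conjecture is equivalent to the statement
\begin{equation}\label{leo}
 \di\text{ is injective on }U_{S,2}(K).
\end{equation}

Besides Dirichlet's unit theorem, Hilbert's Theorem~90 and the finiteness of the
class number $h$ of $K$, we use two textbook facts.

\begin{itemize}
\item[(A)] \cite[Ch.~VI, \S3]{N}. Let $K'/K$ be cyclic with group $C$. Let $T$
be a finite set of places of $K$ containing the infinite ones, and $E$ the group
of elements of $K'$ that are units at all places not over $T$. Then the Herbrand
quotient of $E$ is
\[
 \frac{(E^C:N_{K'/K}E)}{|H^1(C,E)|}=\frac1{|C|}\prod_{v\in T}n_v,
\]
where $n_v$ is the local degree of $K'/K$ at $v$.
\item[(B)] \cite[Ch.~V, \S1]{N}. For $k\geqslant1$, the norm group of
$\Q_\ell(\zeta_{\ell^k})/\Q_\ell$ is $\ell^\Z\,(1+\ell^k\Z_\ell)$.
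\end{itemize}
Here and below $\zeta_d$ is a primitive root of unity of order $d$.

Put $q=\ell$ for odd $\ell$ and $q=4$ for $\ell=2$. The layer $B_m$ of degree
$\ell^m$ of the cyclotomic $\Z_\ell$-extension of $\Q$ is a totally real subfield
of $\Q(\zeta_{q\ell^m})$ of index $\varphi(q)$, where $\varphi$ is Euler's
function. Both fields are totally ramified at $\ell$ and unramified at the other
primes. As $\ell$ splits completely in $K$, we have $K_m=KB_m$. At each
$\mathfrak l_i$ the local extension of $K_m/K$ is $B_m\Q_\ell/\Q_\ell$, of degree
$\ell^m$. The other primes of $K$ are unramified in $K_m$, and the infinite places
have local degree~$1$.

\begin{lemma}\label{upper}
For every $m$ we have $(M:M_m)\leqslant h\,\ell^{m(n-1)}$.
\end{lemma}

\begin{proof}
Put $C=G(K_m/K)$ and $E=U_S(K_m)$. By (A),
\[
 (M:M_m)\leqslant\bigl(U_S(K):N_{K_m/K}E\bigr)=\ell^{m(n-1)}\,|H^1(C,E)|.
\]
Let $P=K_m^\times/E$ be the group of principal fractional ideals of
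$\mathcal O_{K_m}[1/\ell]$. By Theorem~90, $H^1(C,E)$ is the cokernel of
$K^\times\to P^C$. Since $K_m/K$ is unramified outside $S$, every $C$-invariant
fractional ideal of $\mathcal O_{K_m}[1/\ell]$ comes from a unique fractional
ideal of $\mathcal O_K[1/\ell]$. So the cokernel embeds in the class group of
$\mathcal O_K[1/\ell]$, whose order is at most $h$.
\end{proof}

\begin{lemma}\label{local}
For every $m$ we have $\Log(M_m)\subseteq\ell^m\Z_\ell^n$. In particular,
$U_{S,1}(K)\subseteq U_{S,2}(K)$.
\end{lemma}

\begin{proof}
For $y\in K_m^\times$, the number $a=\sigma_i(N_{K_m/K}y)$ is a norm from
$B_m\Q_\ell$. Hence $a^{\varphi(q)}$ is a norm from $\Q_\ell(\zeta_{q\ell^m})$,
and (B) gives $\varphi(q)\log a\in q\ell^m\Z_\ell$. Since
$q/\varphi(q)\in\Z_\ell$, we get $\log a\in\ell^m\Z_\ell$.
\end{proof}

\begin{theorem}\label{index}
If $\Log(M)$ has rank $n-1$, then $U_{S,1}(K)$ has finite index in $U_{S,2}(K)$,
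and both modules have rank $r_1+r_2$.
\end{theorem}

\begin{proof}
Write $V=U_{S,2}(K)$. Let $\ell^{a_1},\dots,\ell^{a_{n-1}}$ be the elementary
divisors of $\Log(M)$ in $\Z_\ell^n$, and let $c$ be their product. The image of
$\Log(M)$ in $(\Z/\ell^m\Z)^n$ has at least $\ell^{m(n-1)}/c$ elements, and by
Lemma~\ref{local} it is a quotient of $\Log(M)/\Log(M_m)$. With
Lemma~\ref{upper} this gives
\[
 (V:V\cap M_m)=\frac{(M:M_m)}{\bigl(\Log(M):\Log(M_m)\bigr)}\leqslant hc .
\]
A decreasing sequence of subgroups of bounded index is eventually constant.
Hence $U_{S,1}(K)=\bigcap_m(V\cap M_m)$ has index at most $hc$ in $V$. Finally,
$\rank V=\rank M-(n-1)=r_1+r_2$.
\end{proof}

\section{Conditional proof of the main conjecture}

Let $L\subset\Q_\ell$ be the number field generated by all $\sigma_i(K)$, and let
$A\subset L^\times$ be the group generated by all $\sigma_i(U_S(K))$. The group
$A$ is finitely generated and contains $\ell$. Put
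\[
 F=\Q(\log a: a\in A)\subset\Q_\ell .
\]

\begin{lemma}\label{real}
Assume Conjecture~1.
\begin{itemize}
\item[\rm(i)] There is a field embedding $F\to\R$.
\item[\rm(ii)] If $\lambda\colon A\to\R$ is a homomorphism with
$\lambda(\ell)=0$, then every matrix $(a_{ij})$ with entries in $A$ satisfies
$\rank(\log a_{ij})\geqslant\rank(\lambda(a_{ij}))$.
\end{itemize}
\end{lemma}

\begin{proof}
Extend $\ell$ to a basis $\ell,x_1,\dots,x_s$ of $A\otimes_\Z\Q$ with $x_k\in A$.
If $a\in A$ has coordinates $c_0,c_1,\dots,c_s$ in this basis, then
\[
 \log a=\sum_{k=1}^sc_k\log x_k,\qquad
 \lambda(a)=\sum_{k=1}^sc_k\lambda(x_k).
\]
By Conjecture~1, $R=\Q[\log x_1,\dots,\log x_s]$ is a polynomial ring in $s$
variables. Its field of fractions is $F$. Sending the variables to algebraically
independent real numbers proves (i). Sending $\log x_k$ to $\lambda(x_k)$ instead
gives a ring homomorphism $R\to\R$ that takes $\log a$ to $\lambda(a)$ for all
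$a\in A$. It takes each minor of $(\log a_{ij})$ to the corresponding minor of
$(\lambda(a_{ij}))$, which proves (ii).
\end{proof}

\begin{prop}\label{ranks}
Conjecture~1 implies \eqref{leo} and the equality $\rank\Log(M)=n-1$.
\end{prop}

\begin{proof}
Fix an embedding $\iota\colon L\to\mathbb C$. The homomorphisms
\[
 \lambda_1(a)=\ln|\iota a|-\nu(a)\ln\ell,\qquad
 \lambda_2(a)=\nu(a)-\frac{\nu(N_{L/\Q}\,a)}{[L:\Q]}
\]
vanish at $\ell$, so Lemma~\ref{real}(ii) applies to both.

Let $\varepsilon_1,\dots,\varepsilon_r$ be fundamental units of $K$. The maps
$\iota\sigma_i$ are the $n$ embeddings of $K$ in $\mathbb C$. By Dirichlet's
theorem, the matrix with entries
$\lambda_1(\sigma_i\varepsilon_j)=\ln|\iota\sigma_i\varepsilon_j|$ has rank $r$.
So the vectors $\Log(\varepsilon_j)$ are linearly independent over $\Q_\ell$.
This is the Leopoldt conjecture, and \eqref{leo} follows.

Next let $\alpha_j$ be a generator of $\mathfrak l_j^h$ for $j=1,\dots,n$. Then
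$\nu(\sigma_i\alpha_j)=h\delta_{ij}$ and
$N_{L/\Q}(\sigma_i\alpha_j)=(\pm\ell^h)^{[L:\Q]/n}$. Hence
$\lambda_2(\sigma_i\alpha_j)=h(\delta_{ij}-1/n)$. This matrix has rank $n-1$,
since its kernel consists of the constant vectors. So
$\rank\Log(M)\geqslant n-1$. The reverse inequality was noted in Section~2.
\end{proof}

\begin{theorem}
Assume Conjecture~1. Then $\mathfrak R_\ell(K)\neq0$ for every number field $K$
in which $\ell$ splits completely.
\end{theorem}

\begin{proof}
By Proposition~\ref{ranks} and Theorem~\ref{index}, the space
$U_{S,1}(K)\otimes\Q_\ell$ is the kernel of $\Log$ on $M\otimes\Q_\ell$, and
$\di$ is injective on it.

Take coordinates on $M\otimes\Q_\ell$ with respect to a $\Z$-basis of
$U_S(K)/\mu(K)$. Then the matrix of $\Log$ has entries in $F$, and the matrix of
$\di$ has entries in $\Z$. So the kernel of $\Log$ has a $\Q_\ell$-basis
$y_1,\dots,y_t$ with coordinates in $F$. The matrix $X$ with columns
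$\di(y_1),\dots,\di(y_t)$ therefore has entries in $F$ and has rank $t$.

A field embedding preserves the rank of a matrix. Thus the embedding of
Lemma~\ref{real}(i) takes $X$ to a real matrix with linearly independent columns,
whose Gram determinant is positive. Hence $\det(X^{\mathsf T}X)\neq0$. Passing
from $y_1,\dots,y_t$ to a $\Z_\ell$-basis of $U_{S,1}(K)$ multiplies this
determinant by a non-zero square and turns it into $\mathfrak R_\ell(K)$.
\end{proof}

\section{Proof of Theorem~3}

In this section Conjecture~1 is not assumed. We begin with a statement about
group algebras.

\begin{prop}\label{ideal}
Let $H$ be a finite Abelian group of exponent $e$, and let
$G=H\rtimes\langle\tau\rangle$, where $\tau$ has order $2$ and acts on $H$ by
inversion. Suppose that $\rho(\zeta_e)=\zeta_e^{-1}$ for some
$\rho\in G(\bar\Q_\ell/\Q_\ell)$. Then the scalar product on $\Q_\ell[G]$ with
orthonormal basis $G$ is non-degenerate on every left ideal $W$.
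\end{prop}

\begin{proof}
Let $x\mapsto x^*$ be the linear map of $\Q_\ell[G]$ with $g^*=g^{-1}$ for
$g\in G$. The coefficient of $g$ in $xx^*$ is $\langle x,gx\rangle$. So if
$x\in W$ is orthogonal to $W$, then $xx^*=0$.

Write $x=a+b\tau$ with $a,b\in\Q_\ell[H]$. We have $\tau c=c^*\tau$ for
$c\in\Q_\ell[H]$. Hence $x^*=a^*+b\tau$ and
\[
 0=xx^*=(aa^*+bb^*)+2ab\,\tau .
\]
Thus $ab=0$ and $aa^*+bb^*=0$. Every character
$\chi\colon H\to\bar\Q_\ell^\times$ satisfies $\chi(c^*)=\rho(\chi(c))$ for
$c\in\Q_\ell[H]$, so
\[
 \chi(a)\chi(b)=0,\qquad
 \chi(a)\,\rho(\chi(a))+\chi(b)\,\rho(\chi(b))=0 .
\]
By the first equation one of $\chi(a)$, $\chi(b)$ is zero, and by the second so
is the other. As $\chi$ is arbitrary, $a=b=0$.
\end{proof}

\begin{theorem}
Let $K$ be a Galois number field in which $\ell$ splits completely. Suppose that
$K$ contains an imaginary quadratic field $k$, that $H=G(K/k)$ is Abelian of
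exponent $e$, and that complex conjugation $\tau$ acts on $H$ by inversion. If
$\zeta_e$ and $\zeta_e^{-1}$ are conjugate over $\Q_\ell$, then
$\mathfrak R_\ell(K)\neq0$.
\end{theorem}

\begin{proof}
As in \cite{K}, we use Brumer's theorem \cite{B} that the Leopoldt conjecture
holds for all Abelian extensions of imaginary quadratic fields. By \eqref{leo}
and Lemma~\ref{local}, $\di$ is injective on $U_{S,1}(K)$. Hence
$\mathfrak R_\ell(K)$ is the Gram determinant of a basis of the space
$W\subseteq\Q_\ell^n$ spanned by $\di(U_{S,1}(K))$.

The group $G=G(K/\Q)=H\rtimes\langle\tau\rangle$ permutes $S$ simply
transitively. So $g\mapsto g\mathfrak l_1$ identifies $\Q_\ell[G]$ with the space
of divisors $\Q_\ell^n$, respecting the action of $G$ and the scalar products.
Each $K_m$ is Galois over $\Q$, so each $M_m$ is stable under $G$, and so is
$U_{S,1}(K)$. Since $\di$ commutes with $G$, the space $W$ is a left ideal.
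Proposition~\ref{ideal} now gives $\mathfrak R_\ell(K)\neq0$.
\end{proof}

\end{document}
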